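\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\bP}{\mathbb P}
\newcommand{\bU}{\mathbb U}
\newcommand{\bG}{\mathbb G}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bF}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}

\begin{document}

\title[Face rings and vector bundles for finite groups]
{Face rings and vector bundles for representations of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
E.~Friedlander associated $\tau$-equivariant vector bundles to modules of
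constant $j$-rank for a finite group $\tau$, using a $p$-nilpotent operator on a
scheme assembled by iterated push-outs. We give a short, elementary proof of his
theorem. The coordinate algebra of the scheme has one generator $t_g$ for each
element $g$ of order $p$ and one relation $t_gt_h=0$ for each non-commuting pair.
Given this presentation, the theorem follows from the binomial formula and
Gaussian elimination.

The same method applies to the semi-direct product $G\rtimes\tau$ with an
infinitesimal group scheme $G$. Examples show that two of the original assertions
need a qualification, which we supply.
\end{abstract}

\maketitle

\section{Introduction}

For an infinitesimal group scheme $G$ over a field $k$ of characteristic $p>0$,
E.~Friedlander and J.~Pevtsova \cite{FP1} found a single operator $\Theta_G$ which
records the action on a $G$-module of all 1-parameter subgroups at once. Under a
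constant rank hypothesis, the kernels, images, and cokernels of its powers are
vector bundles. After generators have been chosen, this also applies to an
elementary abelian $p$-group $E$; the resulting bundles on projective space are
studied in \cite{BP}.

In \cite{Fr}, Friedlander removed the choice of generators by working with the
whole augmentation ideal $J_E\subset kE$, and so reached an arbitrary finite group
$\tau$. He formed the limit $A_\tau$ of the polynomial algebras
$S^\bullet(J_E^*)$ for $E\subset\tau$, an operator
$\Theta_\tau\in A_\tau\otimes k\tau$, and an open subscheme
$\bU_\tau\subset\Proj A_\tau$. His main theorem \cite[Thm 3.16]{Fr} says that
$\Theta_\tau$ is equivariant and $p$-nilpotent, that a module of constant $j$-rank
yields $\tau$-equivariant vector bundles on $\bU_\tau$, and that the construction
is compatible with passage to subgroups.

The only earlier proof known to us is the original one. It obtains the geometry of
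$A_\tau$ by an induction on push-outs which rests on a theorem of D.~Ferrand
\cite{Fe}, followed by a gluing argument for $\Proj A_\tau$
\cite[Props 2.2, 2.4, 2.7]{Fr}. Nilpotence and local freeness are then both derived
from a criterion on fiber dimensions of coherent sheaves. The extension to
$G\rtimes\tau$ requires further nested inductions and Milnor patching.

Our purpose is to show that no gluing is needed. In Section \ref{sec:A}, a
comparison of coefficients gives
$$A_\tau\ =\ k[\,t_g : g\in\tau \text{ of order } p\,]\,/\,(t_gt_h : gh\neq hg).$$
These relations force the summands of $\Theta_\tau=\sum t_g\otimes(g-e)$ to
commute, so that $\Theta_\tau^p=0$ just as if $\tau$ were abelian. A single matrix
reduction then gives local freeness and compatibility with pull-back, for kernel,
image, and cokernel simultaneously. This proves Friedlander's theorem, which is
Theorem \ref{thm:main} below. The proof occupies Sections \ref{sec:A} and
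\ref{sec:bundles} and uses nothing beyond the basic properties of $\Proj$.

The schemes, the operators, and the theorem are Friedlander's, and both of our tools
are well known. The algebra displayed above is a face ring (or Stanley--Reisner
ring), and the description of face rings as limits of polynomial algebras is
standard in toric topology; see \cite[(4.7)]{PRV} and \cite{NR}. The matrix
reduction is the classical normal form for a map of constant rank. It replaces the
criterion used in \cite[\S 4]{FP1}; R.~Farnsteiner \cite[\S 2]{Fa} makes a related
use of minors to construct maps to Grassmannians. What we contribute is the
recognition of $A_\tau$ as a face ring and the proof that results.

The last clause of \cite[Thm 3.16]{Fr}, on subgroups, is stated there for all finite
dimensional modules. We prove it in that generality for cokernels. For kernels and
images it is false in that generality, and we prove it for modules of constant
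$j$-rank. Section \ref{sec:examples} gives a counterexample and determines exactly
when the clause holds.

In Section \ref{sec:semi}, we repeat the argument for $G\rtimes\tau$, obtaining
\cite[Thms 7.4, 7.8]{Fr}. Here the base must be given its reduced structure, as
Example \ref{ex:mu} shows. We do not treat the $K$-theoretic results of
\cite[\S\S 5, 6]{Fr}.

In all that follows, $k$ is a field of characteristic $p>0$, $\tau$ is a finite
group with identity $e$, modules are finite dimensional, and $j$ is an integer with
$1\le j<p$. Unadorned tensor products are over $k$.

\section{$A_\tau$ as a face ring}
\label{sec:A}

We first recall the algebra introduced in \cite[\S 2]{Fr}.

\begin{defn}
\label{defn:A}
Let $\cE(\tau)$ be the poset of elementary abelian $p$-subgroups of $\tau$,
including the trivial subgroup. For $E\in\cE(\tau)$, let $\{t_g\}$ be dual to the
basis $\{g-e : e\ne g\in E\}$ of $J_E$, so that
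$$A_E\ =\ S^\bullet(J_E^*)\ =\ k[\,t_g : e\neq g\in E\,].$$
For $E'\subset E$, the restriction $A_E\to A_{E'}$ sets $t_g=0$ for $g\notin E'$.
Put
$$A_\tau\ =\ \varprojlim_{E\in\cE(\tau)}A_E\ \subset\ \prod_{E\in\cE(\tau)}A_E .$$
Let $\Omega\subset\tau$ be the set of elements of order $p$. For $g\in\Omega$, we
also write $t_g\in A_\tau$ for the element of degree $1$ whose component in $A_E$
is $t_g$ if $g\in E$ and $0$ otherwise; this is the element $(g-e)^\vee$ of
\cite{Fr}. Conjugation gives an action of $\tau$ on the graded algebra $A_\tau$,
with $h(t_g)=t_{hgh^{-1}}$.
\end{defn}

Call a monomial $m$ in the variables $t_g$, $g\in\Omega$, \emph{commuting} if the
elements $g$ for which $t_g$ divides $m$ commute pairwise. These elements then
generate a subgroup $E(m)\in\cE(\tau)$.

\begin{prop}
\label{prop:face}
The algebra $A_\tau$ is reduced, and
$$A_\tau\ =\ k[\,t_g : g\in\Omega\,]\,/\,(t_gt_h : gh\neq hg).$$
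\end{prop}

\begin{proof}
A subalgebra of a product of polynomial algebras is reduced. The monomials of $A_E$
are the commuting monomials $m$ with $E(m)\subset E$. A family $(f_E)$ lies in
$A_\tau$ precisely when, for each commuting $m$, the coefficient of $m$ in $f_E$ is
the same for all $E\supset E(m)$. Hence the commuting monomials form a basis of
$A_\tau$. The remaining monomials vanish in every $A_E$, and they span the ideal
$(t_gt_h : gh\ne hg)$.
\end{proof}

Consequently, $\bP X_\tau=\Proj A_\tau$ is a reduced closed subscheme of the
projective space with coordinates $t_g$. A point $x\in\bP X_\tau$ with residue field
$K$ and homogeneous coordinates $a_g\in K$ determines, up to a scalar, the element
$$u_x\ =\ \sum_{g\in\Omega}a_g(g-e)\ \in\ K\tau .$$
By the relations, the elements $g$ with $a_g\ne0$ generate a subgroup
$E_x\in\cE(\tau)$, and $u_x\in K\otimes J_{E_x}$. Thus $\bP X_\tau$ is the union of
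the linear subspaces $\bP(J_E)=\Proj A_E$.

\begin{defn}
Let $\bU_\tau\subset\bP X_\tau$ be the $\tau$-stable open subscheme complementary to
the union of the linear subspaces $\bP(J_E^2)$, $E\in\cE(\tau)$.
\end{defn}

In \cite{Fr} the closed subset to be removed is specified by the map
$A_\tau\to\varprojlim S^\bullet((J_E^2)^*)$. This is the same subset, for the kernel
of that map is the intersection of the ideals of the subspaces $J_E^2$.

We record two familiar properties of $kE$.

\begin{prop}
\label{prop:flat}
Let $K/k$ be a field extension, $E\in\cE(\tau)$, and
$w=\sum a_g(g-e)\in K\otimes J_E$.
\begin{enumerate}
\item $w\in K\otimes J_E^2$ if and only if $\sum a_g\otimes g=0$ in
$K\otimes_{\bF_p}E$. This condition is unchanged when $E$ is enlarged.
\item If $w\notin K\otimes J_E^2$, then $T\mapsto w$ makes $KE$ a free
$K[T]/T^p$-module.
\end{enumerate}
\end{prop}

\begin{proof}
Assertion (1) expresses the standard isomorphism
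$J_E/J_E^2\simeq k\otimes_{\bF_p}E$ sending $g-e$ to $1\otimes g$. For (2), extend
$w=w_1$ to elements $w_1,\dots,w_s\in K\otimes J_E$ which form a basis modulo
$K\otimes J_E^2$. They generate $KE$ and have $p$-th power $0$. The resulting
surjection $K[T_1,\dots,T_s]/(T_i^p)\to KE$ is an isomorphism, as both sides have
dimension $p^s$.
\end{proof}

For a subgroup $\sigma\subset\tau$, Proposition \ref{prop:face} gives
$A_\sigma=A_\tau/(t_g: g\notin\sigma)$. By Proposition \ref{prop:flat}(1), a point
$x$ belongs to $\bU_\tau$ if and only if $u_x\notin K\otimes J_{E_x}^2$, a condition
which does not involve the ambient group. Therefore
$\bU_\sigma=\bP X_\sigma\cap\bU_\tau$, and we have a closed immersion
$$\Phi:\bU_\sigma\ \to\ \bU_\tau.$$

\section{$\tau$-equivariant vector bundles on $\bU_\tau$}
\label{sec:bundles}

The following definitions are those of \cite[Defns 3.5, 3.13, 3.15]{Fr}.

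\begin{defn}
\label{defn:Theta}
Set
$$\Theta_\tau\ =\ \sum_{g\in\Omega}t_g\otimes(g-e)\ \in\ A_\tau\otimes k\tau .$$
For a $k\tau$-module $M$, let $\tau$ act diagonally on the graded $A_\tau$-module
$A_\tau\otimes M$. Multiplication by $\Theta_\tau^i$ is an endomorphism of this
module of degree $i$, and so defines a map of sheaves
$$(\bP\Theta_{\tau,M})^i:\ \cO_{\bP X_\tau}\otimes M\ \to\
\cO_{\bP X_\tau}(i)\otimes M .$$
The module $M$ has \emph{constant $j$-rank} if the rank of $\alpha(T)^j$ on
$K\otimes M$ is the same for all field extensions $K/k$, all $E\in\cE(\tau)$, and
all flat $K$-algebra maps $\alpha:K[T]/T^p\to KE$.
\end{defn}

Here is the linear algebra that we require.

\begin{prop}
\label{prop:rank}
Let $f$ be a map of vector bundles on a reduced scheme $X$ whose fiber
$f\otimes k(x)$ has the same rank $\rho$ at every $x\in X$. Then $\ker f$, $\im f$,
and $\coker f$ are vector bundles, and their formation commutes with pull-back along
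every morphism $Z\to X$.
\end{prop}

\begin{proof}
Near a given point, $f$ is a matrix with an invertible $\rho\times\rho$ submatrix.
Row and column operations bring it to the form
$\left(\begin{smallmatrix}1_\rho&0\\0&D\end{smallmatrix}\right)$. Since the rank is
$\rho$ everywhere, the entries of $D$ vanish at every point. Since $X$ is reduced,
$D=0$. For the constant matrix
$\left(\begin{smallmatrix}1_\rho&0\\0&0\end{smallmatrix}\right)$, all of the
assertions are clear.
\end{proof}

We can now prove Friedlander's theorem.

\begin{thm}
\label{thm:main}
Let $M$ be a $k\tau$-module, and let $F$ be any one of $\ker$, $\im$, $\coker$.
\begin{enumerate}
\item The map $\bP\Theta_{\tau,M}$ is $\tau$-equivariant, and
$(\bP\Theta_{\tau,M})^p=0$.
\item $F\{(\bP\Theta_{\tau,M})^j\}$ is a $\tau$-equivariant coherent sheaf on
$\bP X_\tau$.
\item If $M$ has constant $j$-rank, then this sheaf restricts to a
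$\tau$-equivariant vector bundle on $\bU_\tau$, whose formation commutes with
pull-back along every morphism $Z\to\bU_\tau$.
\item Let $\sigma\subset\tau$ be a subgroup. The natural map
$$\Phi^*F\{(\bP\Theta_{\tau,M})^j\}\ \to\ F\{(\bP\Theta_{\sigma,M})^j\}$$
of $\sigma$-equivariant sheaves on $\bU_\sigma$ is an isomorphism if $M$ has
constant $j$-rank. For $F=\coker$, it is an isomorphism for every $M$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $h\in\tau$ act diagonally on $A_\tau\otimes k\tau$, by conjugation on the second
factor. It sends the summand of $\Theta_\tau$ indexed by $g$ to the summand indexed
by $hgh^{-1}$. So $\Theta_\tau$ is invariant, and multiplication by $\Theta_\tau$ on
$A_\tau\otimes M$ is equivariant. The summands indexed by any $g$ and $g'$ commute,
because either $gg'=g'g$ or $t_gt_{g'}=0$. Hence
$$\Theta_\tau^p\ =\ \sum_{g\in\Omega}t_g^p\otimes(g-e)^p\ =\
\sum_{g\in\Omega}t_g^p\otimes(g^p-e)\ =\ 0 .$$
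This proves (1). It also gives (2), since $(\bP\Theta_{\tau,M})^j$ is an equivariant
map of coherent sheaves on a Noetherian scheme.

Let $x\in\bU_\tau$ have residue field $K$, and trivialize $\cO(1)$ near $x$ by a
coordinate $t_g$. The fiber of $(\bP\Theta_{\tau,M})^j$ at $x$ is then the action of
$u_x^j$ on $K\otimes M$. The map $K[T]/T^p\to KE_x$ sending $T$ to $u_x$ is flat by
Proposition \ref{prop:flat}(2). If $M$ has constant $j$-rank, the rank of the fiber
is therefore independent of $x$. As $\bU_\tau$ is reduced, Proposition
\ref{prop:rank} gives (3).

Setting $t_g=0$ for $g\notin\sigma$ turns $\Theta_\tau$ into $\Theta_\sigma$, so that
$\Phi^*(\bP\Theta_{\tau,M})^j=(\bP\Theta_{\sigma,M})^j$. Now (4) follows from (3)
and from the right exactness of $\Phi^*$.
\end{proof}

\begin{remark}
With $\Spec$ in place of $\Proj$, the same proof gives the affine version
\cite[Thm 3.14]{Fr}, on the complement in $\Spec A_\tau$ of the subspaces $J_E^2$.
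\end{remark}

\section{Examples with $\tau$ elementary abelian}
\label{sec:examples}

The base change assertion of Theorem \ref{thm:main} recovers the earlier bundles on
projective space; compare \cite[Prop 4.3]{Fr}.

\begin{ex}
Let $\tau=E$ have basis $g_1,\dots,g_s$. Setting $t_{g_i}=X_i$ and all other $t_g=0$
defines a linear embedding $\bP^{s-1}\to\bU_E$. It pulls $\Theta_E$ back to
$\sum X_i\otimes(g_i-e)$, the operator used in \cite{FP1} and \cite{BP}. For $M$ of
constant $j$-rank, the three bundles of Theorem \ref{thm:main}(3) therefore pull back
to the kernel, image, and cokernel of the $j$-th power of that operator.
\end{ex}

We next show that Theorem \ref{thm:main}(4) cannot hold for kernels or images without
a hypothesis on $M$, whatever the values of $p$ and $j$.

\begin{ex}
\label{ex:counter}
Let $\tau=\langle a\rangle\times\langle b\rangle\simeq\bZ/p\times\bZ/p$, let
$\sigma=\langle a\rangle$, and let $M=k[\tau/\sigma]$. Then $a$ acts trivially, and
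$N=b-e$ acts as a Jordan block of size $p$. On $A_\tau\otimes M$, the operator
$\Theta_\tau$ acts as
$$\sum_{(m,n)\ne(0,0)}t_{a^mb^n}\big((1+N)^n-1\big)\ =\ WN,$$
where $W$ is a polynomial in $N$ with constant term
$\lambda=\sum n\,t_{a^mb^n}\neq0$. Since $A_\tau$ is a domain and
$\det W=\lambda^p$, the map $W$ is injective. Hence
$$\ker\{(\bP\Theta_{\tau,M})^j\}=\cO\otimes\ker N^j,\qquad
\im\{(\bP\Theta_{\tau,M})^j\}\simeq\cO\otimes N^jM .$$
These sheaves, and so their pull-backs to the non-empty scheme $\bU_\sigma$, are free
of ranks $j$ and $p-j$. However, $(\bP\Theta_{\sigma,M})^j=0$ has kernel of rank $p$
and image $0$.
\end{ex}

The next proposition measures this failure for an arbitrary module.

\begin{prop}
\label{prop:tor}
Let $M$ be any $k\tau$-module and $\sigma$ a subgroup of the finite group $\tau$.
Write $f$ for the restriction of $(\bP\Theta_{\tau,M})^j$ to $\bU_\tau$, and set
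$\cT_i=\Tor_i^{\cO_{\bU_\tau}}(\coker f,\cO_{\bU_\sigma})$. The map of Theorem
\ref{thm:main}(4) is an isomorphism for $F=\im$ if and only if $\cT_1=0$, and for
$F=\ker$ if and only if $\cT_1=\cT_2=0$.
\end{prop}

\begin{proof}
Apply $\Phi^*$ to $0\to\im f\to\cO(j)\otimes M\to\coker f\to0$. As the middle term is
locally free, we obtain $\Tor_1(\im f,\cO_{\bU_\sigma})\simeq\cT_2$ and an exact
sequence
$$0\to\cT_1\to\Phi^*\im f\to\im\Phi^*f\to0 .$$
Applying $\Phi^*$ to $0\to\ker f\to\cO\otimes M\to\im f\to0$ now gives the exact
sequence
$$0\to\cT_2\to\Phi^*\ker f\to\cO_{\bU_\sigma}\otimes M\to\Phi^*\im f\to0 .$$
The preimage of $\cT_1$ in $\cO_{\bU_\sigma}\otimes M$ is $\ker\Phi^*f$. Thus
$\Phi^*\ker f\to\ker\Phi^*f$ has kernel $\cT_2$ and cokernel $\cT_1$.
\end{proof}

\section{Extension to $G\rtimes\tau$}
\label{sec:semi}

Let $G$ be an infinitesimal group scheme of height $\le r$ on which $\tau$ acts, and
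put $q=p^{r-1}$. To define the objects of \cite[\S 7]{Fr}, we need the following
facts from \cite[\S 1]{SFB} and \cite[\S 2]{FP1}. The functor sending a commutative
$k$-algebra $B$ to the set of homomorphisms $\psi:\bG_{a(r),B}\to G_B$ is represented
by a finitely generated graded algebra $R=k[V_r(G)]$. This algebra is natural in $G$,
and a closed subgroup scheme of $G$ gives a graded quotient of $R$. Let
$u_{r-1}\in k\bG_{a(r)}$ be dual to the $q$-th power of the coordinate, so that
$u_{r-1}^p=0$. The element $\Theta_G\in R\otimes kG$ which specializes to
$\psi_*(u_{r-1})$ at every $\psi$ is homogeneous of degree $q$.

It is immediate from this description that $\Theta_G^p=0$ and that $\Theta_G$ is
natural in $G$. In particular, it is $\tau$-invariant.

\begin{defn}
\label{defn:semi}
For $E\in\cE(\tau)$, let $G^E$ be the centralizer of $E$ in $G$, and write
$R_E=k[V_r(G^E)]=R/I_E$. Put
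$$A\ =\ A_{G\rtimes\tau}\ =\ \varprojlim_{E'\subset E}R_E\otimes A_{E'} .$$
The limit runs over pairs in $\cE(\tau)$, with a restriction map
$R_E\otimes A_{E'}\to R_D\otimes A_{D'}$ whenever $D'\subset E'\subset E\subset D$.
Let $\bU_{G\rtimes\tau}\subset\Proj A$ be the complement of the images of the schemes
$\Proj(R_E\otimes S^\bullet((J_{E'}^2)^*))$. Using the evident map
$R[\,t_g: g\in\Omega\,]\to A$, set
$$\Theta\ =\ \Theta_G+\sum_{g\in\Omega}t_g^q\otimes(g-e)\ \in\
A\otimes k(G\rtimes\tau).$$
For a $G\rtimes\tau$-module $M$, multiplication by $\Theta^i$ defines a map
$(\bP\Theta_M)^i:\cO\otimes M\to\cO(iq)\otimes M$ of sheaves on $\Proj A$.
\end{defn}

The component of $\Theta$ at the pair $E'\subset E$ is
\begin{equation}
\label{eqn:component}
\Theta_{G^E}+\sum_{e\ne g\in E'}t_g^q\otimes(g-e),
\end{equation}
so $\Theta$ is the operator of \cite[Defn 7.6]{Fr}. Once more, the limit is computed
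one monomial at a time.

\begin{prop}
\label{prop:face2}
We have $A=\bigoplus_m R_{E(m)}\cdot m$, where $m$ runs over the commuting monomials.
Thus $A$ is the quotient of $R[\,t_g : g\in\Omega\,]$ by the non-commuting monomials
and the products $I_{E(m)}\cdot m$. In particular, $A$ is finitely generated and maps
onto each $R_E\otimes A_{E'}$.
\end{prop}

\begin{proof}
Given a compatible family, let $c_m(E',E)\in R_E$ be the coefficient of $m$ at a pair
with $E(m)\subset E'\subset E$. Restricting to the pair $E(m)\subset E$ shows that
$c_m(E',E)=c_m(E(m),E)$, and that this is the image of
$c_m(E(m),E(m))\in R_{E(m)}$. Conversely, any elements $c_m\in R_{E(m)}$, almost all
zero, define a compatible family by this rule.
\end{proof}

When $\tau$ acts trivially on $G$ we get $A=R\otimes A_\tau$, so the next theorem
includes the case of a direct product.

\begin{thm}
\label{thm:semi}
For any $G\rtimes\tau$-module $M$, the map $\bP\Theta_M$ is a $\tau$-equivariant map
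of coherent sheaves, and $(\bP\Theta_M)^p=0$. If $M$ has constant $j$-rank, then the
restriction of $(\bP\Theta_M)^j$ to $(\bU_{G\rtimes\tau})_{\mathrm{red}}$ has kernel,
image, and cokernel which are $\tau$-equivariant vector bundles.
\end{thm}

Here constant $j$-rank means, as in \cite{FP2}, that $\alpha(T)^j$ has the same rank
on $K\otimes M$ for all $\pi$-points $\alpha$. A $\pi$-point is a left flat
$K$-algebra map $K[T]/T^p\to K(G\rtimes\tau)$, for some field extension $K/k$, which
factors through the group algebra of a unipotent abelian subgroup scheme of
$(G\rtimes\tau)_K$.

\begin{proof}
The group $\tau$ fixes $\Theta_G$ and permutes the other summands of $\Theta$. The
summands of each component \eqref{eqn:component} commute and have $p$-th power $0$,
so $\Theta^p=0$. This proves the first assertion.

Consider a $K$-valued point $(\psi,(a_g))$ of $\Spec A$ lying over a point
$x\in\bU_{G\rtimes\tau}$. The monomial $m=\prod_{a_g\neq0}t_g$ does not vanish there.
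By Proposition \ref{prop:face2}, $m$ is commuting and $I_E$ vanishes at $\psi$, where
$E=E(m)$. In other words, $\psi$ factors through $(G^E)_K$. The definition of
$\bU_{G\rtimes\tau}$ now gives $\sum a_g(g-e)\notin K\otimes J_E^2$. In particular,
some $t_g$ is non-zero at $x$. Having degree $1$, it trivializes every $\cO(i)$ near
$x$. The fiber of $\bP\Theta_M$ at $x$, extended to $K$, is thus the action of $v+w$
up to a non-zero scalar, where
$$v=\psi_*(u_{r-1}),\qquad w=\sum a_g^q(g-e).$$
By Proposition \ref{prop:rank}, it suffices to show that $T\mapsto v+w$ is a
$\pi$-point.

This map factors through the group algebra of the unipotent abelian subgroup scheme
$\im(\psi)\times E$. To check flatness, note first that $w\notin K\otimes J_E^2$.
This follows from Proposition \ref{prop:flat}(1), because
$a\otimes g\mapsto a^q\otimes g$ is injective on $K\otimes_{\bF_p}E$. Next, filter
$K(G\rtimes\tau)$ by the subspaces $\bigoplus_{h\in\tau}v^iKG\cdot h$ for
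$0\le i\le p$. Since $E$ commutes with $v$, these are stable under left
multiplication by $v$ and by $E$. On each successive quotient $v$ acts as $0$, while
$E$ freely permutes the summands indexed by $h$. Each quotient is therefore a free
$KE$-module on which $v+w$ acts as $w$, and so is free over $K[T]/T^p$ by Proposition
\ref{prop:flat}(2). Hence $K(G\rtimes\tau)$ is free over $K[T]/T^p$ as well.
\end{proof}

If $\bU_{G\rtimes\tau}$ is reduced, for instance if every $R_E$ is reduced, this is
exactly the conclusion of \cite[Thms 7.4, 7.8]{Fr}. Our final example shows that in
general the passage to the reduced scheme cannot be omitted.

\begin{ex}
\label{ex:mu}
Let $G=\mu_p$ and $r=1$, with $\tau=\bZ/p$ acting trivially. The Lie algebra of $G$
is spanned by an element $H$ with $H^{[p]}=H$. A 1-parameter subgroup over $B$ is an
element $bH$ with $(bH)^{[p]}=b^pH=0$. Thus $R=k[y]/y^p$ and $\Theta_G=y\otimes H$.
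Let $M$ be the 1-dimensional module on which $H$ acts as $1$ and $\tau$ acts
trivially. Nilpotent elements act on $M$ as $0$, so $M$ has constant $j$-rank. On the
open set $t_g\neq0$ of $\bU_{G\times\tau}$, the cokernel of $(\bP\Theta_M)^j$ is the
quotient of $\cO$ by the non-zero nilpotent function $(y/t_g)^j$. It is not locally
free.
\end{ex}

\end{document}
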